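\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dfn}[1]{\textit{#1}}

\begin{document}

\title{The minimum size of maximal linkless graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the least number $f(n)$ of edges in a maximal linklessly embeddable graph on $n$ vertices, which was known to satisfy $2n\le f(n)<\frac{25n}{12}-\frac14$ for $n\ge13$.
We prove that $f(n)-cn$ is eventually periodic for some rational number $c$, and that $c>2$.
In particular, the edge-to-vertex ratio cannot be lowered to $2$.
We also sharpen the explicit upper bound to $\frac{25n}{12}-\frac12$.
We do not decide whether $c=\frac{25}{12}$.
\end{abstract}

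\maketitle

\section{Introduction}

We consider only finite simple graphs.
A graph is \dfn{linklessly embeddable} (nIL) if it has an embedding in $\R^3$ in which no two disjoint cycles form a nontrivial link, and \dfn{intrinsically linked} (IL) otherwise.
A nIL graph is \dfn{maxnil} if adding any missing edge makes it IL.
By theorems of Conway and Gordon \cite{CG}, Sachs \cite{Sa}, and Robertson, Seymour and Thomas \cite{RST}, the nIL graphs are those with no minor in the Petersen family.
This family includes $K_6$, and its seven members have at most ten vertices each.
The class of nIL graphs is closed under $\nabla Y$- and $Y\nabla$-moves, and it contains the cone over every planar graph.

Let $f(n)$ be the least number of edges in a maxnil graph of order $n\ge3$.
J{\o}rgensen \cite{J} and Dehkordi and Farr \cite{DF} found maxnil graphs with $3n-3$ edges.
Aires \cite{A} lowered the ratio to $\frac{14}{5}$, proved that $f(n)\ge2n$ for $n\ge5$, and raised the problem of finding the true asymptotic ratio.
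Naimi, Pavelescu and Pavelescu \cite{NPP} showed that $f(n)<\frac{25n}{12}-\frac14$ for $n\ge13$ and that $f(n)=2n$ for $13\le n\le39$, and asked whether their ratio can be lowered.
They used clique sums of $Q_{13,3}$, a 4-connected, 4-regular, triangle-free graph of order 13 which is maxnil by a theorem of Maharry \cite{M}.

We determine the form of the optimal bound, and show that its leading coefficient is strictly larger than that of Aires' lower bound.

\medskip
\noindent\textbf{Theorem.}
\textit{There is a rational number $c$, with $2<c\le\frac{25}{12}$, such that $f(n)-cn$ is eventually periodic and
$f(n)\ge c(n-3)+3$ for all $n\ge3$.
Moreover, $f(n)\le\frac{25n}{12}-\frac12$ for all $n\ge13$.}
\medskip

Thus, for each $k$, only finitely many maxnil graphs have at most $2n+k$ edges.
The last assertion improves only the additive term in the bound of \cite{NPP}.
We give no numerical lower bound on $c-2$, and it remains open whether $c<\frac{25}{12}$.

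Kapadia and Norin \cite{KN} proved rationality and periodicity for the \textit{maximum} number of edges in a minor-closed class, by a reduction to graphs of bounded width.
We follow the same general plan.
The difficulty in our setting is that a minor of a maxnil graph need not be maxnil.

In Section 2, we introduce two invariants that are additive under clique sums, and deduce the theorem from two propositions.
The first, on graphs of bounded treewidth, is proved in Section 3.
The second, which shows that large treewidth forces extra edges, is proved in Section 4.

\section{Maxnil graphs with the fewest edges}

From now on, maxnil graphs have at least three vertices.
A \dfn{clique sum} of $G_1$ and $G_2$ over $K_t$ identifies a $K_t$ in $G_1$ with a $K_t$ in $G_2$; no edges are deleted.
Part (a) below is due to van der Holst, Lov\'asz and Schrijver \cite{HLS}, and parts (b) and (c) are from \cite[Section 3]{NPP}.

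\begin{theorem}[\cite{HLS,NPP}]\label{sums}
\textup{(a)} A clique sum $G$ of two nIL graphs over a clique $S$ with $|S|\le4$ is IL if and only if $|S|=4$ and three components of $G-S$ are each adjacent to every vertex of $S$.

\textup{(b)} A maxnil graph is 2-connected. If its connectivity is 2 or 3, then its minimum vertex cut sets are cliques.

\textup{(c)} A clique sum of two maxnil graphs over an edge is maxnil if and only if, in at least one summand, that edge lies in no triangle.
\end{theorem}

\subsection{Excess and weight}
An edge lying in no triangle is \dfn{non-triangular}.
If $G$ has $n$ vertices and $m$ edges, of which $t$ are non-triangular, we define its \dfn{excess} and \dfn{weight} by
\[x(G)=m-2n+3,\qquad w(G)=n+t-3.\]
The pair $(x,w)$ is $(0,0)$ for $K_3$, $(1,1)$ for $K_4$, and $(3,36)$ for $Q_{13,3}$.
For $\theta\in\R$, put $\sigma_\theta(G)=x(G)-\theta w(G)$.

\begin{lemma}\label{additive}
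Both $x$ and $w$ are additive under clique sums over $K_2$ and $K_3$.
For a clique sum over $K_4$, each is one less than the sum of its values on the summands.
\end{lemma}

\begin{proof}
We need only count non-triangular edges.
An edge outside the common clique lies in a triangle of the sum exactly when it lies in a triangle of its summand.
Hence $t=t_1+t_2$ over $K_3$ or $K_4$.
Over $K_2$, we have $t=t_1+t_2-1$ provided the common edge is non-triangular in at least one summand.
\textit{We consider sums over $K_2$ only under this proviso}, here and below.
By Theorem~\ref{sums}(c), it holds whenever the sum and its summands are maxnil.
\end{proof}

\begin{lemma}\label{pieces}
Every maxnil graph $G$ is built by clique sums over $K_2$ and $K_3$ from maxnil \dfn{pieces}, each of which is $K_3$, $K_4$, or 4-connected.
Also, there is a maxnil graph of excess $x(G)$ of each order from $|V(G)|$ to $w(G)+3$.
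\end{lemma}

\begin{proof}
If $G$ is neither complete nor 4-connected, Theorem~\ref{sums}(b) expresses it as a clique sum of two smaller graphs over $K_2$ or $K_3$.
By Theorem~\ref{sums}(a), an edge that could be added to a summand could be added to $G$.
So both summands are maxnil, and we use induction.
For the second statement, attach triangles to the non-triangular edges of $G$ one at a time, as in \cite{NPP}, and apply Theorem~\ref{sums}(c).
\end{proof}

\begin{proposition}\label{explicit}
Let $n\ge13$, and write $n-3=36j+r$ with $0\le r<36$. Then
\[f(n)\le 2n-3+3j+\min(r,3)\le\frac{25n}{12}-\frac12.\]
\end{proposition}

\begin{proof}
The sum $H_i$ of $i$ copies of $Q_{13,3}$ over one edge is maxnil, with order $11i+2$, excess $3i$ and weight $36i$.
If $r\ge3$, apply Lemma~\ref{pieces} to $H_{j+1}$; this is the construction of \cite{NPP}.
If $r\le2$, then $j\ge1$.
Attach $r$ copies of $K_4$ to distinct edges of $H_j$, and apply Lemma~\ref{pieces} to the resulting graph, which has excess $3j+r$ and weight $n-3$.
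The second inequality holds because $\min(r,3)-\frac r{12}\le\frac{11}4$.
\end{proof}

\subsection{The optimal ratio}
A set of integer vectors is \dfn{semilinear} if it is a finite union of sets $\{b+\sum_i\lambda_ip_i:\lambda_i\in\mathbb Z_{\ge0}\}$, each with a \dfn{base} $b$ and finitely many \dfn{periods} $p_i$.
The semilinear sets are those definable in Presburger arithmetic \cite{GS}.

\begin{theorem}[Courcelle \cite{Co,CE}]\label{parikh}
Fix $k$ and a monadic second-order formula $\varphi(X_1,\dots,X_d)$ whose variables denote sets of vertices or edges.
The vectors $(|X_1|,\dots,|X_d|)$ arising from solutions of $\varphi$ in graphs of treewidth at most $k$ form a semilinear set.
\end{theorem}

Being maxnil is expressible in this logic, since there are finitely many forbidden minors.
So are 4-connectivity and being a non-triangular edge.
The next proof uses Lemma~\ref{degree4} and Propositions~\ref{finite} and~\ref{large}, which are proved in Sections 3 and 4.

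\begin{theorem}\label{main}
There is a rational number $c\in(2,\frac{25}{12}]$ such that $f(n)\ge c(n-3)+3$ for $n\ge3$, and $f(n)-cn$ is eventually periodic.
\end{theorem}

\begin{proof}
Let $k(s)$ be the function in Proposition~\ref{large}; we may assume $k(s)\ge12$.
Let $\mathcal B$ be the class of 4-connected maxnil graphs of treewidth at most $k(0)$, and put
\[\gamma=\inf_{G\in\mathcal B}\frac{x(G)}{w(G)},\qquad c=2+\gamma.\]
Since $Q_{13,3}\in\mathcal B$, we have $\gamma\le\frac1{12}$.

\textit{Step 1: $\gamma$ is rational and positive.}
By Theorem~\ref{parikh}, the pairs $(x(G),w(G))$ with $G\in\mathcal B$ form a semilinear set.
They satisfy $x\ge3$ and $w\ge2$, so the periods are nonnegative.
Thus $\gamma$ is the least ratio $x/w$ among the bases and the periods with $w>0$, and it is rational.
If $\gamma=0$, some period has $x=0$ and $w>0$.
Then infinitely many members of $\mathcal B$ have the same excess, contrary to Proposition~\ref{finite}.

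\textit{Step 2: the lower bound.}
We show by induction on the order that $\sigma_\gamma(G)\ge0$ for every maxnil $G$.
This is clear for $K_3$ and $K_4$, so by Lemmas~\ref{additive} and~\ref{pieces} we may assume $G$ is 4-connected.
If $G\in\mathcal B$, use the definition of $\gamma$; otherwise use Proposition~\ref{large}.
Since $w(G)\ge n-3$, it follows that $m\ge c(n-3)+3$.

\textit{Step 3: $f(n)\le cn+O(1)$.}
We first find maxnil graphs $G_1,G_2,\dots$ with $\sigma_\gamma(G_i)$ constant and with weights in an increasing arithmetic progression.
They exist if $\gamma$ is the ratio of a period.
Otherwise some $G\in\mathcal B$ has $\sigma_\gamma(G)=0$.

If $G$ has a non-triangular edge, let $G_i$ be the sum of $i$ copies of $G$ over it.
If $G$ has a triangle $T$ lying in no $K_4$, take the sum over $T$, as in \cite{A}.
This sum is nIL, and it is maxnil for the following reason.
If a new edge $uv$ joins two copies, then $u$ is nonadjacent to some $z\in T$.
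Contracting the copy of $G-T$ containing $v$ into $z$ gives $G+uz$ as a minor.

One of these two possibilities must occur.
Otherwise every vertex of $G$ lies in a $K_4$, so by Lemma~\ref{degree4} the neighbors of any vertex of degree 4 form a clique.
We have $G\ne K_5$, since $x/w=\frac32$ for $K_5$.
Hence no two vertices of degree 4 are adjacent, as their three common neighbors would form a cut set.
If there are $n_4$ such vertices, then $m\ge4n_4$ and $2m\ge5n-n_4$.
This gives $m\ge\frac{20n}9$ and $x/w>\frac29>\gamma$, a contradiction.

By Lemma~\ref{pieces}, $f(n)\le cn+O(1)$ along the progression $n=w(G_i)+3$.
To reach the other large orders, attach a copy of $Q_{13,3}$ over any edge, and then attach a maxnil graph of suitable bounded order over another edge of that copy.

\textit{Step 4: periodicity.}
By Step 3, there is a constant $s$ such that $\sigma_\gamma(G)\le s$ whenever $G$ is maxnil with $n$ vertices and $f(n)$ edges.
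By Step 2 and additivity, the pieces of $G$ also satisfy $\sigma_\gamma\le s$.
By Proposition~\ref{large}, they have treewidth at most $k(s)$, and hence so does $G$.
Theorem~\ref{parikh} now shows that $f$ is definable in Presburger arithmetic.
The function $f(n)-cn$ is bounded and $c$ is rational, so it takes finitely many values.
Each is taken on a semilinear, hence eventually periodic, set of integers.
\end{proof}

\begin{remark}
The proof shows that $c-2$ is the infimum of $x/w$ over all 4-connected maxnil graphs.
So $c=\frac{25}{12}$ if and only if all of them satisfy $n+t\le12(m-2n)+39$.
We have not been able to prove or disprove this inequality.
A single 4-regular triangle-free maxnil graph of order $n\ge14$ would give $c\le2+\frac1{n-1}$; compare the question at the end of \cite{PP}.
\end{remark}

\section{Maxnil graphs of bounded treewidth}

\begin{lemma}\label{degree4}
Let $v$ be a vertex of degree 4 in a maxnil graph $G$, with neighbors $a,b,a',b'$.
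If $ab$ is an edge, then so is $a'b'$.
\end{lemma}

\begin{proof}
Joining two neighbors of a vertex of degree 3 preserves the nIL property: perform a $Y\nabla$-move, and take the clique sum with $K_4$ over the new triangle.
Now perform a $\nabla Y$-move on $vab$, creating a vertex $y$.
Both $y$ and $v$ have degree 3, so we may add $ab$ and $a'b'$.
Contracting $vy$ shows that $G+a'b'$ is nIL.
\end{proof}

A \dfn{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$.
Its \dfn{order} is $|A\cap B|$.
We write $(A,B)\le(A',B')$ if $A\subseteq A'$ and $B\supseteq B'$.

We use a version of the folios of Robertson and Seymour \cite{RS}.
Let $L$ be a graph with $d$ labeled roots.
A \dfn{rooted minor} of $L$ is a minor formed without deleting or identifying roots.
The \dfn{type} $\tau(L)$ is the set of its rooted minors with at most $d+10$ vertices, up to isomorphism.
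For each $d$ there are finitely many types.
Writing $L\cup R$ for the union along the roots, we have:
\begin{equation}\label{types}
\text{if $\tau(L)\subseteq\tau(L')$ and $L\cup R$ is IL, then $L'\cup R$ is IL.}
\end{equation}
Indeed, take a Petersen family minor of $L\cup R$.
Within $L$, contract the branch sets that meet the roots onto those roots, contract each other branch set to a vertex, and delete the unused nonroots.
This leaves a member of $\tau(L)$ whose union with $R$ is IL.

\begin{proposition}\label{finite}
Only finitely many 4-connected maxnil graphs have a given excess and treewidth at most a given $k$.
\end{proposition}

\begin{proof}
Suppose $G$ is such a graph of very large order.
Since $\sum_v(\deg v-4)=2x(G)-6$, the maximum degree is bounded.
So is the size of the set $U$ of vertices within distance two of a vertex of degree at least 5.

Call a sequence of separations $(A_i,B_i)$ with nonempty sides a \dfn{chain} if $A_i\cap B_{i+1}=\emptyset$ for all $i$, and write $S_i=A_i\cap B_i$.
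By Ding and Oporowski \cite{DO}, the vertices of a graph of bounded degree and treewidth can be partitioned into sets of bounded size, indexed by a tree, so that each edge lies within a set or joins two adjacent sets.
As $G$ is connected, this tree has bounded degree, and so it has a long path.
The sets along the path are the $S_i$ of a long chain of order at most some constant $b$.

Divide the chain into many long consecutive blocks.
Suppose no block has $b$ disjoint paths from its first separator to its last.
Then Menger's theorem gives a separation of order less than $b$ between the ends of each block, and these form a chain.
By induction on $b$, we obtain a long chain whose separations have a common order $d$, with disjoint paths $P_1,\dots,P_d$ from its first separator to its last.
Here $d\ge4$, as $G$ is 4-connected.

If $(A,B)$ has order $d$ and lies between the ends of this chain, each $P_j$ meets $A\cap B$ exactly once.
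We take that vertex as the $j$th root of $G[A]$.
Contracting along the paths shows that $\tau(G[A])$ is monotone in $(A,B)$.
The $S_i$ are disjoint, so we can choose five members of the chain, renumbered $1,\dots,5$, which have the same type and whose separators avoid $U$.

The graph $G[B_3\cap A_5]$ contains a path joining two of the $P_j$, say $P_1$ and $P_2$, and otherwise avoiding all of them.
If it did not, the two vertices of $P_1$ in $S_3\cup S_5$ would form a cut set.
Let $(A,B)$ be any separation of order $d$ between $(A_1,B_1)$ and $(A_3,B_3)$.
Then $G[A]$, with an edge added between its first two roots, is a rooted minor of $G[A_5]$, and $\tau(G[A_5])=\tau(G[A])$.
By \eqref{types} and maximality,
\begin{equation}\label{adjacent}
\text{the vertices of $P_1$ and $P_2$ in $A\cap B$ are adjacent.}
\end{equation}

Let $p,q$ be these two vertices in $S_2$.
The vertex $p$ has degree 4, is adjacent to $q$, and has a neighbor on $P_1$ on each side of $S_2$.
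So on one side it has exactly one neighbor $p'$, and $p'\in P_1$.
Replacing $p$ by $p'$ in $S_2$ gives a separation to which \eqref{adjacent} applies.
Hence $p'q$ is an edge.
Likewise, $p$ and $q$ have a common neighbor $q'\in P_2$.

Let $u$ and $v$ be the fourth neighbors of $p$ and $q$, respectively.
All the vertices just named have degree 4, since $p\notin U$.
By Lemma~\ref{degree4}, both $u$ and $v$ are adjacent to $p'$ and $q'$.
If $u=v$, the lemma also gives the edge $p'q'$, so $G=K_5$.
If $u\ne v$, the lemma applied at $u$ shows that the fourth neighbor of $u$ is adjacent to $p'$, so it is $v$.
Then $G$ is the octahedron.
Both conclusions contradict the choice of $G$.
\end{proof}

\section{Maxnil graphs of large treewidth}

This section proves the following.

\begin{proposition}\label{large}
For every $s\ge0$ there is an integer $k(s)$ with this property.
Let $0\le\theta\le\frac1{12}$, and let $G$ be a 4-connected maxnil graph of treewidth greater than $k(s)$.
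If $\sigma_\theta\ge0$ on all maxnil graphs of smaller order, then $\sigma_\theta(G)>s$.
\end{proposition}

\subsection{Walls}
We follow \cite{KTW} for walls and subwalls.
A wall of height $r$ is a subdivided hexagonal grid with $r$ horizontal paths (\dfn{rows}) and $r$ vertical paths (\dfn{columns}).
Its bounded faces are its \dfn{bricks}, and its outer cycle is its \dfn{perimeter}.
A \dfn{patch} of height $r$ in $G$ is a subgraph $D$ drawn in a closed disk, containing a wall of height $r$ whose perimeter bounds the disk, such that every edge of $G$ with an end in the interior of the disk belongs to $D$.
Each subwall determines a subpatch.

A \dfn{rendition} of a graph in a disk or sphere is a decomposition into edge-disjoint subgraphs, called \dfn{flaps}, each assigned a closed disk, its \dfn{cell}.
At most three vertices of a flap, its \dfn{nodes}, are placed on the boundary of its cell, and its other vertices form its \dfn{interior}.
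Distinct flaps, and distinct cells, meet only in common nodes.

Let $X$ be a cyclically ordered set of vertices.
An \dfn{$X$-rendition} is a rendition in a disk whose boundary nodes are the members of $X$, in order.
An \dfn{$X$-cross} is a pair of disjoint paths whose ends alternate in $X$ and which otherwise avoid $X$.

We need the two paths theorem and the flat wall theorem of \cite{RS}, in the forms given by Kawarabayashi, Thomas and Wollan.
The bound on $|A|$ goes back to Giannopoulou and Thilikos \cite{GT}.

\begin{theorem}[{\cite[Theorems 1.2, 1.4 and 1.7]{KTW}}]\label{flat}
\textup{(a)} A graph with no $X$-cross has an $X$-rendition.

\textup{(b)} For every $r$, each $K_6$-minor-free graph $G$ of sufficiently large treewidth has a set $A$ of at most one vertex such that $G-A=H_0\cup H_1$, where $H_1$ contains a wall of height $r$, the set $X=V(H_0\cap H_1)$ lies on its perimeter and includes its pegs, and $H_1$ has an $X$-rendition.
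\end{theorem}

Here the pegs are the vertices that have degree 2 before subdivision, and $X$ is ordered along the perimeter.
We also need this case of the linkage combing theorem.

\begin{theorem}[Golovach, Stamoulis and Thilikos \cite{GST}]\label{comb}
For every $k$ there are $\ell\ge1$ and $q\ge4$ with this property.
Suppose a patch of $G$ contains disjoint nested cycles $C_1,\dots,C_{2\ell+1}$, and the closed annulus $\Omega$ between the first and last contains $q$ disjoint paths (\dfn{rails}), each meeting each $C_i$ in a nonempty path.
Let $L$ be a union of at most $k$ disjoint paths of $G$ with no end in $\Omega$.
Then the same pairs of ends are joined by disjoint paths whose union is contained in $L$ outside $\Omega$, and is contained in the rails between $C_\ell$ and $C_{\ell+2}$.
\end{theorem}

A \dfn{$k$-collar} of a subwall $V$ is such a system of cycles and rails, chosen as follows.
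The cycles are the perimeters of successively larger subwalls concentric with $V$.
The rails lie on widely spaced columns, and we extend them down to the top row of $V$.
We call $C_{\ell+1}$ the \dfn{middle cycle}.

Finally, we recall a standard fact, obtained by thickening a drawing and laying a fine wall over it.

\begin{itemize}
\item[$(*)$] Let $F$ be drawn in a disk with $v_1,\dots,v_j$ in order on the boundary.
Then $F$ is a minor of every sufficiently large wall, with the branch sets of $v_1,\dots,v_j$ containing prescribed, sufficiently widely spaced vertices of the top row, in order.
Each branch set can be made to contain a subwall of any height fixed in advance.
\end{itemize}

The next lemma is an instance of the irrelevant vertex principle of \cite{RS}.

\begin{lemma}\label{brick}
There is an integer $h$ with this property.
Let $\beta$ be a central brick of a patch of height $h$ in a nIL graph $G$.
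If $G'$ is obtained by subdividing edges on the boundary of $\beta$ and replacing what is drawn inside $\beta$ by any plane graph, then $G'$ is nIL.
\end{lemma}

\begin{proof}
Otherwise $G'$ has a Petersen family minor, so it contains an IL subdivision $M$ of a graph of bounded size.
Deleting a bounded set of vertices, including the branch vertices, leaves a union $L$ of at most $k$ nontrivial paths, for an absolute constant $k$.
If $h$ is large, there are many large subwalls centered at $\beta$ with disjoint $k$-collars.
Choose one, $V$, whose collar annulus contains no deleted vertex and no end of $L$.

Reroute $L$ by Theorem~\ref{comb}.
The part of $M$ inside the middle cycle is now a subdivision of a plane graph of bounded size, joined to the rest of $M$ only along rails.
There are finitely many possibilities for this plane graph.
By $(*)$, we can realize it as a minor of $V$ attached to the same rails.
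This uses nothing inside $\beta$, so $G$ is IL, a contradiction.
\end{proof}

\subsection{Graphs with a large patch}
We use twice the well-known fact that a minimal set separating two given vertices of a plane triangulation induces a cycle.
To apply it to a triangulated disk, add a vertex adjacent to the whole boundary.

\begin{lemma}\label{patch}
For every $j_0$ there is an $r_1$ with this property.
If a 4-connected maxnil graph $G$ has a patch of height $r_1$, then for some $j>j_0$ there is a maxnil graph $G'$ with $j$ fewer vertices, $x(G')=x(G)-j$, and $w(G')=w(G)-j$.
\end{lemma}

\begin{proof}
The patch is 2-connected, so its faces are bounded by cycles.
Consider a face far from the perimeter.
If its length is at least four, then by planarity two of its vertices are nonadjacent, and Lemma~\ref{brick} lets us join them.
So, passing to a subpatch, we may assume the patch is a triangulated disk.
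By 4-connectivity, each of its triangles bounds a face.

Take a central subpatch with more than $j_0+1$ vertices, whose height depends only on $j_0$.
Among its neighbors, choose a minimal set separating it from the perimeter.
This set induces a cycle $C$.
Let $G'$ be the minor obtained by contracting the inside of $C$ to one vertex.
It has $j>j_0$ fewer vertices than $G$, and $3j$ fewer edges by Euler's formula.
The non-triangular edges are unchanged, so $x$ and $w$ both drop by $j$.
Since $C$ is induced, each triangle in the new disk still bounds a face.

It remains to show that $G'$ is maxnil.
Suppose $G'+uv$ is nIL for some nonadjacent $u,v$.
The bricks at distance $i$ from a central brick form an annulus $\Omega$, with outer cycle $Z$ and inner cycle $Z'$.
Since $r_1$ is large, we can choose $i$ so that $Z'$ surrounds $C$ and each brick of $\Omega$ is central in a subpatch of height $h$ avoiding $u$, $v$ and $C$.
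Indeed, $u$ and $v$ exclude only $O(h)$ values of $i$.

We may replace the part of $G'+uv$ in the interior of $\Omega$ by any plane graph, and the result is nIL.
To see this, superimpose the new drawing on the old one, with vertices at the crossings.
Apply Lemma~\ref{brick} one brick at a time, and then delete the old drawing.

Let $D$ be the part of the original graph $G$ on and inside $Z$, and let $D'$ be the part of $G'$ on and inside $Z'$.
In each case below we draw $D$, or $D$ minus an edge, in $\Omega$, keeping $Z$ fixed.

\textit{Case 1.} Both $u$ and $v$ are outside $Z$.
Draw $D$ with the hole of $\Omega$ inside one of its faces.
Deleting $D'$ shows that $G+uv$ is nIL.

\textit{Case 2.} One of them, say $u$, is inside $Z'$, and $v$ is outside $Z$.
Choose an interior vertex $u'$ of $D$; it is not adjacent to $v$.
Draw $D$ so that it meets $Z'$ only at $u'$.
Contracting $D'$ to $u'$ shows that $G+u'v$ is nIL.

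\textit{Case 3.} Both are inside $Z'$.
Every triangle of $D'$ bounds a face, so no set of at most three vertices separates another vertex of $D'$ from $Z'$.
Thus all flaps of a $V(Z')$-rendition of $D'+uv$ would have empty interior.
Such a rendition would give a drawing of $D'+uv$ in a disk bounded by $Z'$, which is impossible as $D'$ is triangulated.
By Theorem~\ref{flat}(a), $D'+uv$ has a $V(Z')$-cross.

Choose two faces $pqy$ and $pqz$ of $D$ that share an edge and avoid $Z$.
Then $y$ and $z$ are nonadjacent, since otherwise $pyz$ or $qyz$ would be a separating triangle.
Draw $D-pq$ in $\Omega$ so that it meets $Z'$ exactly in $p,y,q,z$, placed at the four ends of the cross.
Together with the cross and the part outside $Z$, this is a subdivision of $G+yz$, which is therefore nIL.

Each case contradicts the maximality of $G$.
\end{proof}

\subsection{Graphs with no large patch}
Here we use the fact that a wall, a cross, and a vertex attached throughout the wall together give a $K_6$ minor.
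This idea is familiar from work on J{\o}rgensen's conjecture, such as \cite{KNTW}.

\begin{lemma}\label{apex}
Fix $r_1$ and $p_0\ge4$.
Let $G$ be a 4-connected maxnil graph of sufficiently large treewidth with no patch of height $r_1$.
Then $G$ is obtained from the cone, with apex $a$, over a plane triangulation $\Lambda$ of order at least $p_0$, by clique sums over $K_4$ with maxnil graphs $G_1,\dots,G_d$, where $d\ge0$.
The cliques have the form $T_i\cup\{a\}$ for distinct faces $T_i$ of $\Lambda$, and each $G_i-(T_i\cup\{a\})$ is connected and adjacent to all four vertices of its clique.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{flat}(b) with $r$ large.
By 4-connectivity, each component of the interior of a flap is adjacent to three nodes and to a vertex of $A$.
To \dfn{collapse} a flap with nonempty interior, contract one such component to a vertex and delete the others.
Disjoint paths with no ends in the interior survive a collapse, since a path through the interior uses two of the three nodes.

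Collapsing all such flaps turns $H_1$ into a plane graph.
Apart from isolated vertices, the wall meets each flap in at most a path or a subdivided $K_{1,3}$, so it also survives.
Discarding its outer layers, we obtain a patch of the collapsed graph $H^*$, with a wall $W$ of height at least $r-4$.

A subpatch containing no neighbor of $A$ contains no collapsed vertex, and so is a patch of $G$.
Hence $A=\{a\}$, and every subpatch of height $r_1$ contains a neighbor of $a$.
Put $H=G-a$; it is 3-connected.
By $(*)$, every sufficiently large subwall $V$ of $W$ with a 2-collar has this property:

\begin{itemize}
\item[$(**)$] The subpatch of $V$ has a wheel minor whose rim branch sets contain the ends of the rails, one each and in order, and all of whose branch sets contain neighbors of $a$.
\end{itemize}

\textit{Step 1: $H$ has a rendition in the sphere.}
Take such a $V$.
In its disk choose a simple closed curve $\omega$ that surrounds a subwall of height four and meets the cells only in nodes.
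One is obtained by following a cycle of $V$ and detouring around the cells.
It divides $H$ into graphs $H_{\rm in}$ and $H_{\rm out}$, which meet in the set $Y$ of nodes on $\omega$.
The graph $H_{\rm in}$ has a $Y$-rendition, so by Theorem~\ref{flat}(a) it suffices to show that $H_{\rm out}$ has no $Y$-cross.

Suppose it has one.
Pass to $H^*$, and reroute the cross in the collar of $V$ by Theorem~\ref{comb}.
It still avoids the inside of $\omega$.
Its segments outside the middle cycle have their ends on distinct rails.
Two of these segments have alternating ends.
Otherwise all of them could be redrawn disjointly in the plane, giving two disjoint arcs outside $\omega$ with alternating ends on $\omega$.
These two segments, the rails, and the wheel in $(**)$ give a $K_5$ minor of $H$ with a neighbor of $a$ in every branch set.
So $G$ has a $K_6$ minor, a contradiction.

\textit{Step 2: this rendition has many nodes.}
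Undoing the contractions lifts the rows and columns of $W$ to connected subgraphs of $H$.
If $|T|\le3$, all lifts avoiding $T$ lie in one component of $H-T$, the \dfn{main component}.
It meets both $H_{\rm in}-Y$ and $H_{\rm out}-Y$, since four rows pass inside $\omega$.

Let $J\ne\emptyset$ be the interior of a flap of the spherical rendition, and let $T$ be its set of nodes.
Then $J$ is a union of components of $H-T$ lying on one side of $\omega$, so it avoids the main component.
By 4-connectivity, $|T|=3$ and each component of $J$ is adjacent to all of $T\cup\{a\}$.
Also, no lifted row lies in $J$.
Thus every lifted row contains a node, and there are at least $r-4\ge p_0$ nodes.

\textit{Step 3: the flaps.}
For $J$ and $T$ as above, let $G_J$ be $G[J\cup T\cup\{a\}]$ with $T\cup\{a\}$ made into a clique.
We show that $G_J$ is nIL and $J$ is connected.

Take four disjoint subpatches of $H^*$, each containing a subwall satisfying $(**)$ together with its collar.
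Their preimages in $H$, with whole flap interiors restored, are disjoint and connected.
One of them avoids $T$.
It meets at least four lifted rows, so it lies in the main component.
By 3-connectivity, $H$ has three disjoint paths from $T$ to the uncollapsed vertices of the innermost cycle of its collar.
These paths avoid $J$.
Collapse the flaps of this subpatch, and stop each path when it first reaches that cycle.

Any two vertices miss one of these paths, one cycle of the collar, and one rail.
So, by Menger's theorem, the union of the paths and the collar contains three disjoint paths from $T$ to distinct rim branch sets of the wheel.
Contract the rim to a triangle on $T$, and contract the hub to a vertex.
This shows that $G_J$, with one further vertex adjacent to all of $T\cup\{a\}$, is a minor of $G$.
Hence $G_J$ is nIL, and $J$ is connected by Theorem~\ref{sums}(a).

\textit{Step 4: maximality.}
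Join the nodes of each cell pairwise along its boundary.
Since $H$ is 3-connected, two parallel edges bound a disk with no node inside, and we identify them.
Extend the resulting plane graph to a triangulation $\Lambda$ on the same vertices.
Distinct cells with three nodes give distinct faces of $\Lambda$.

Let $G^+$ be the union of the cone over $\Lambda$ with apex $a$ and all the graphs $G_J$.
The cone is nIL.
Deleting a facial triangle does not disconnect $\Lambda$, so when the $G_J$ are attached one at a time, each clique used leaves just two components.
By Theorem~\ref{sums}(a), $G^+$ is nIL.
It contains $G$ as a spanning subgraph, so $G=G^+$.
The same argument applies if some $G_J$ is replaced by a nIL supergraph on the same vertices.
Hence each $G_J$ is maxnil.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{large}]
Write $\sigma=\sigma_\theta$ and $\eta=1-\theta$.
Take $r_1$ from Lemma~\ref{patch}, with $j_0\ge2s$.

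\textit{Case 1.} $G$ has a patch of height $r_1$.
Then $\sigma(G)=\sigma(G')+\eta j\ge\eta j>s$.

\textit{Case 2.} $G$ has no such patch.
Choose $k(s)$ so that Lemma~\ref{apex} applies with $p_0>s+4$, and let $p$ be the order of $\Lambda$.
The cone over $\Lambda$ has excess $2p-5$ and weight $p-2$, and $d\le2p-4$.

For $i\ne j$, form the sum of $G_i$ and $G_j$ over their distinguished cliques.
It is nIL by Theorem~\ref{sums}(a).
It is maxnil, because both summands are maxnil and a new edge between them creates a $K_6$ minor (compare \cite[Section 3]{NPP}).
It has fewer vertices than $G$, so Lemma~\ref{additive} gives $\sigma(G_i)+\sigma(G_j)\ge\eta$.
Thus $\sigma(G_i)\ge\eta/2$ for all but at most one $i$, and $\sigma(G_i)\ge0$ for every $i$.
Using Lemma~\ref{additive} again,
\begin{align*}
\sigma(G)&=2p-5-\theta(p-2)+\sum_{i=1}^d\bigl(\sigma(G_i)-\eta\bigr)\\
&\ge2p-5-\theta(p-2)-(2p-3)\frac\eta2\;=\;p-3-\frac\eta2\;>\;s.\qedhere
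\end{align*}
\end{proof}

\end{document}
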